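\documentclass[11pt]{amsart}

\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{ntn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}
\newtheorem{qst}[thm]{Question}

\newcommand{\bU}{\mathbb{U}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{A Voiculescu theorem for the Urysohn space}
\author{Claude}
\date{Autonomous unpublished manuscript}

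\begin{abstract}
  We compute the uniform distance between the conjugacy classes of any two isometric actions of a countable group on the Urysohn space or on the Urysohn sphere.
  On the sphere, the minimal and maximal displacements of the group elements form a complete invariant for approximate conjugacy; on the unbounded space one must add the growth of an orbit.
  It follows that every countable group has a metrically generic action on either space.
  We also answer a question of Ben Yaacov and Melleray: the topometric space of actions is always adequate for the sphere, but need not be for the Urysohn space.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The objects studied here are the \emph{spaces of actions} $A(\Gamma,U)$, where $\Gamma$ is a countable group acting by isometries on $U$, and $U$ is either the Urysohn space $\bU$ or the Urysohn sphere $\bU_1$.
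Such a space is Polish for the topology of pointwise convergence, and the group $G = \Iso(U)$ acts on it by conjugation.
Once a proper norm $|{\cdot}|$ on $\Gamma$ has been chosen, it also carries the lower semi-continuous, $G$-invariant distance
\begin{gather*}
  \rho(\alpha,\beta) = \sup_{\gamma \neq 1} \, \sup_{x \in U} \frac{d\bigl(\alpha(\gamma)x,\beta(\gamma)x\bigr)}{|\gamma|},
\end{gather*}
which makes it a Polish topometric space.
For a word norm, $\rho$ is just the uniform distance on the generators.

Conjugacy is a very fine relation on $A(\Gamma,U)$: there is a co-meagre class only when $\Gamma$ is finite (see \cite{DM}).
One is thus led to \emph{approximate conjugacy}.
Two actions $\alpha$ and $\beta$ are approximately conjugate if, on every finite subset of $\Gamma$, $\beta$ is a uniform limit of conjugates of $\alpha$.
For word norms, and for all proper norms when $U = \bU_1$, this means that $\beta \in \overline{G \cdot \alpha}^\rho$.
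An action is \emph{metrically generic} if its approximate conjugacy class is co-meagre.

For unitary representations, approximate conjugacy is completely described by Voiculescu's theorem \cite{Voi}.
To our knowledge, no such description was available for the Urysohn space, even for a single isometry.
Metrically generic actions of free groups on $\bU_1$ and on the measure algebra were shown to exist in \cite{BBM}; see also \cite{BHI}.
Ben Yaacov and Melleray \cite{Grey,Effros} gave criteria for metric genericity in topometric spaces which are \emph{adequate}, meaning that the thickening $(O)_{\rho<r}$ of every open set $O$ is open.
At the end of \cite{Effros} they raised the problem of the existence and description of metrically generic actions, and asked whether $A(\Gamma,\bU)$ is adequate, together with the same question for other homogeneous structures.
We settle these points for $\bU$ and $\bU_1$ by classifying all actions.
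Fix $o \in U$ and put
\begin{gather*}
  \ell^\alpha_x(\gamma) = d\bigl(x,\alpha(\gamma)x\bigr),
  \qquad
  m_\alpha(\gamma) = \inf_{x \in U} \ell^\alpha_x(\gamma),
  \qquad
  M_\alpha(\gamma) = \sup_{x \in U} \ell^\alpha_x(\gamma).
\end{gather*}

\begin{thm*}[see Theorems \ref{thm:Distance}, \ref{thm:Generic}, \ref{thm:Adequate} and \ref{thm:Heisenberg} below]
  Let $\Gamma$ be a countable group with a proper norm, and let $U$ be $\bU$ or $\bU_1$.
  \begin{itemize}
  \item For all $\alpha,\beta \in A(\Gamma,U)$,
    \begin{gather*}
      \rho(G \cdot \alpha,\beta) = \max \left\{
        \sup_{\gamma \neq 1} \frac{|m_\alpha - m_\beta|(\gamma)}{|\gamma|}, \
        \sup_{\gamma \neq 1} \frac{|M_\alpha - M_\beta|(\gamma)}{|\gamma|}, \
        \limsup_{\gamma \to \infty} \frac{|\ell^\alpha_o - \ell^\beta_o|(\gamma)}{|\gamma|}
      \right\}.
    \end{gather*}
    In particular, two actions on $\bU_1$ are approximately conjugate if and only if $m_\alpha = m_\beta$ and $M_\alpha = M_\beta$.
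  \item Metrically generic actions of $\Gamma$ on $U$ exist.
    They are the actions in which every $\gamma \neq 1$ has minimal displacement $0$ and maximal displacement $\diam U$, and every finitely generated subgroup has orbits of sublinear growth.
  \item The space $A(\Gamma,\bU_1)$ is adequate.
    The space $A(\Gamma,\bU)$ is not adequate when $\Gamma$ is the Heisenberg group with a word norm.
  \end{itemize}
\end{thm*}

The reason behind the classification is that \emph{every} action on $U$ is as rich as its two functions $m$ and $M$ allow (Theorem \ref{thm:Extension}).
The extension property of $U$ lets one prescribe the distances from a new point $y$ to old points, but says nothing about $d(y,\gamma y)$.
We control these distances through auxiliary points.
The closest earlier arguments we know concern a single isometry.
One is Melleray's theorem that the fixed point set of an isometry of $\bU$ with totally bounded orbits is empty or isometric to $\bU$ \cite{Mel}.
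The other is the study by Tent and Ziegler of isometries which move points as far as possible \cite{TZ1,TZ2}.

\section{Length functions and envelopes}

We write $\wedge$ and $\vee$ for minimum and maximum, and agree that $|\infty - \infty| = 0$.
Throughout, $\Gamma$ is a non-trivial countable group.

\begin{conv}
  Let $\Delta = \diam U \in \{1,\infty\}$.
  All metric spaces have diameter at most $\Delta$.
  A \emph{Kat\v{e}tov function} on a metric space $X$ is a real-valued function $f \le \Delta$ such that
  \begin{gather*}
    |f(x) - f(x')| \le d(x,x') \le f(x) + f(x').
  \end{gather*}
  A point $y$ \emph{realises} $f$ if $d(y,\cdot) = f$ on $X$.
  Kat\v{e}tov functions on $X$ form a convex set, and any two of them differ by a bounded function.

  The space $U$ is the unique complete separable metric space in which Kat\v{e}tov functions on finite subsets are realised, or merely realised up to arbitrarily small errors.
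  Every isometry between finite subsets of $U$ extends to an element of $G$ (see \cite{Kat,Mel}).
\end{conv}

\begin{dfn}
  A \emph{length function} is a map $\lambda \colon \Gamma \to [0,\infty]$ such that $\lambda(1) = 0$, $\lambda(\gamma^{-1}) = \lambda(\gamma)$ and $\lambda(\gamma\delta) \le \lambda(\gamma) + \lambda(\delta)$.
  It is a \emph{proper norm} if it is finite, vanishes only at $1$ and has finite balls.
  For $t \ge 0$, we let $\lambda \oplus t$ be the length function equal to $\lambda + t$ away from $1$.
\end{dfn}

A \emph{$\Gamma$-space} is a non-empty metric space with an isometric action of $\Gamma$.
The functions $\ell_x$, $m$ and $M$ of the introduction make sense in any $\Gamma$-space.
Both $\ell_x$ and $M$ are length functions, and both $m$ and $M$ are invariant under conjugation.

\begin{dfn}
  A \emph{ball} in a $\Gamma$-space is a pair $(v,t)$, where $v$ is a point and $0 \le t < \infty$; a point $y$ lies in it if $d(y,v) \le t$.
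  Families of balls are always non-empty and countable.
  Given a length function $\lambda$, a family $F$ is \emph{$\lambda$-compatible} if
  \begin{gather*}
    d(v,\gamma v') \le t + t' + \lambda(\gamma) \qquad \text{for all } (v,t),(v',t') \in F \text{ and } \gamma \in \Gamma.
  \end{gather*}
  Its \emph{$\lambda$-envelope} is then the function
  \begin{gather*}
    E_{F,\lambda}(w) = \Delta \wedge \inf \bigl\{ t + \lambda(\gamma) + d(\gamma v,w) : (v,t) \in F, \ \gamma \in \Gamma \bigr\}.
  \end{gather*}
  When $\lambda$ is infinite away from $1$, so that the action plays no part, we just say \emph{compatible} and \emph{envelope}.
\end{dfn}

\begin{rmk}
  \label{rmk:Envelope}
  The function $f = E_{F,\lambda}$ is Kat\v{e}tov: it is $1$-Lipschitz, and $d(\gamma v,\gamma' v') \le t + \lambda(\gamma) + t' + \lambda(\gamma')$.
  It satisfies $f(v) \le t$ for $(v,t) \in F$, and $|f(\gamma w) - f(w)| \le \lambda(\gamma)$ for all $\gamma$ and $w$.
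\end{rmk}

Our actions are produced by a variant of the construction of Kat\v{e}tov \cite{Kat} and Uspenskij \cite{Usp}.
The usual construction moves new points as little as possible, which may decrease $m$, so we move them as much as $M$ permits.

\begin{lem}
  \label{lem:Embedding}
  Every separable $\Gamma$-space $Y$ embeds equivariantly into an action on $U$ with the same functions $m$ and $M$.
\end{lem}
\begin{proof}
  Let $f$ be a Kat\v{e}tov function on $Y$, and put
  \begin{gather*}
    \lambda(\gamma) = M(\gamma) \wedge \inf_{v \in Y} \bigl( f(v) + f(\gamma v) \bigr).
  \end{gather*}
  Then $m \le \lambda \le M$.
  Since $f$ is $1$-Lipschitz and $f(\gamma u) \le f(\gamma v) + d(u,v) \le f(\gamma v) + f(v) + f(u)$, we have
  \begin{gather}
    \label{eq:Triangle}
    |f(u) - f(\gamma u)| \le \lambda(\gamma) \le f(u) + f(\gamma u).
  \end{gather}
  The function $\lambda$ is symmetric, and \eqref{eq:Triangle} gives $\lambda(\gamma\delta) \le \lambda(\gamma) + \inf_v \bigl( f(v) + f(\delta v) \bigr)$.
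  This inequality, its mirror image and the subadditivity of $M$ show that $\lambda$ is a length function.
  We may therefore add an orbit $\Gamma y$ to $Y$, setting $d(\gamma y,u) = f(\gamma^{-1}u)$ and $d(\gamma y,\delta y) = \lambda(\gamma^{-1}\delta)$ and identifying points at distance zero.
  This changes neither $m$ nor $M$.

  Any Kat\v{e}tov function on a finite subset extends to the whole space, by taking an envelope.
  Repeating the construction countably many times, we obtain a separable $\Gamma$-space in which all of them are approximately realised.
  Its completion is $U$.
\end{proof}

For the rest of this section and all of the next one, we fix an action of $\Gamma$ on $U$.
To avoid error terms we work in an ultrapower $W$, the space of bounded sequences in $U$ modulo a non-principal ultrafilter on $\bN$.
It is a $\Gamma$-space which contains $U$ and has the same functions $m$ and $M$.

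We use the following standard property of $W$, called \emph{saturation}.
Consider countably many conditions on a point $y$, each a weak upper or lower bound on some $\ell_y(\gamma)$ or on some $d(y,w)$ with $w \in W$, and at least one of the form $d(y,w) \le t$.
If any finitely many of them can be satisfied in $W$ up to arbitrarily small errors, then they can all be satisfied exactly.
In particular, every Kat\v{e}tov function on a countable subset of $W$ is realised in $W$, and the balls of a compatible family have a common point.

\begin{lem}
  \label{lem:Balls}
  Let $f$ be a Kat\v{e}tov function on a countable set $X \subseteq W$.
  Let $F$ be a compatible family such that $|d(v,x) - f(x)| \le t$ for all $(v,t) \in F$ and $x \in X$.
  Then $F \cup \bigl\{ (x,f(x)) : x \in X \bigr\}$ is compatible, and its envelope extends $f$.
  In particular, some point of $W$ realises $f$ and lies in all the balls of $F$.
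  The same holds in $U$ when $X$ and $F$ are finite.
\end{lem}
\begin{proof}
  The inequality $d(v,x) \le t + f(x)$ gives the first assertion, and $f(x) \le t + d(v,x)$ gives the second.
\end{proof}

\section{Points of prescribed displacement}

We treat upper bounds on $\ell_y$ first, then lower bounds, and finally both together.

\begin{dfn}
  A length function $\lambda$ is \emph{attainable} if for every finite $D \subseteq \Gamma$ and $\eta > 0$ there exists $y \in W$ such that $\ell_y \le \lambda + \eta$ on $D$.
\end{dfn}

A bound which is attained somewhere can be carried to any position that is consistent with it.

\begin{lem}
  \label{lem:Upper}
  Let $\lambda$ be attainable, $F$ a $\lambda$-compatible family and $X \subseteq W$ a countable set.
  Then some $y \in W$ with $\ell_y \le \lambda$ realises $E_{F,\lambda}$ on $X$ and lies in all the balls of $F$.
\end{lem}
\begin{proof}
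  We may assume that $X$ is invariant and contains the centres of the balls.
  Let $f$ be the restriction of $E_{F,\lambda}$ to $X$.
  Fix $\eta > 0$ and a finite set $D$ on which $\lambda$ is finite, and put $r_\delta = \lambda(\delta)/2 + \eta$.
  By saturation, it suffices to realise $f$ by a point $y$ with $\ell_y(\delta) \le 2r_\delta$ for $\delta \in D$.

  Choose $y_0$ with $\ell_{y_0} \le \lambda + \eta$ on $D$, and let $f_0 = d(y_0,\cdot)$ on $X$.
  Put $f_k = (1 - k/n) f_0 + (k/n) f$, where $n$ is so large that $|f_{k+1} - f_k| \le \eta$.
  By Remark \ref{rmk:Envelope}, $|f_k(\delta^{-1}x) - f_k(x)| \le \lambda(\delta) + \eta$ for $\delta \in D$.
  We construct by induction points $y_k$ which realise $f_k$ and satisfy $\ell_{y_k}(\delta) \le 2r_\delta$ for $\delta \in D$.

  Given $y_k$ and $\delta \in D$, consider the four Kat\v{e}tov functions
  \begin{gather*}
    f_k, \qquad f_k(\delta^{-1}\,\cdot), \qquad f_{k+1}, \qquad f_{k+1}(\delta^{-1}\,\cdot).
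  \end{gather*}
  Any two of them differ by at most $2r_\delta$.
  Hence, if $\varphi$ is their minimum, $h = \Delta \wedge (r_\delta + \varphi)$ is a Kat\v{e}tov function within $r_\delta$ of each of them.
  The first two are realised by $y_k$ and $\delta y_k$, and $d(y_k,\delta y_k) \le 2r_\delta$.
  By Lemma \ref{lem:Balls}, $h$ is realised by a point $u_\delta$ within $r_\delta$ of both $y_k$ and $\delta y_k$.

  The balls $(u_\delta,r_\delta)$ and $(\delta^{-1}u_\delta,r_\delta)$, for $\delta \in D$, all contain $y_k$, so they form a compatible family.
  The functions $d(u_\delta,\cdot)$ and $d(\delta^{-1}u_\delta,\cdot)$ are within $r_\delta$ of $f_{k+1}$ on $X$.
  By Lemma \ref{lem:Balls} again, some $y_{k+1}$ realises $f_{k+1}$ and lies in all these balls.
  Then $u_\delta$ is within $r_\delta$ of both $y_{k+1}$ and $\delta y_{k+1}$, which completes the induction.
\end{proof}

We next determine which length functions are attainable.
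The idea is to construct the midpoints of the pairs $(y,\delta y)$ before constructing $y$.

\begin{ntn}
  Given a finite length function $\lambda$ and $\delta \neq 1$, let $\lambda^\delta(1) = 0$ and
  \begin{gather*}
    \lambda^\delta(\gamma) = \lambda(\delta) + \min_{i,j \in \{0,1\}} \lambda(\delta^{-i}\gamma\delta^j) \qquad (\gamma \neq 1).
  \end{gather*}
\end{ntn}

If $\ell_y = \lambda$, this is the bound that the triangle inequality gives for the displacement of a midpoint of $y$ and $\delta y$.
Since $\lambda(\delta^{j-i}) \le \lambda(\delta)$ for $i,j \in \{0,1\}$, the function $\lambda^\delta$ is a length function.
It satisfies $\lambda^\delta(\delta) = \lambda(\delta)$, and
\begin{gather}
  \label{eq:Midpoint}
  \bigl| \lambda^\delta(\gamma) - \lambda(\delta^{-i}\gamma\delta^j) \bigr| \le \lambda(\delta) \qquad \text{for all } \gamma \in \Gamma \text{ and } i,j \in \{0,1\}.
\end{gather}
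Moreover $\lambda \ge m$ implies $\lambda^\delta \ge m$, because $\lambda(\delta) + \lambda(\delta^{-i}\gamma\delta^j) \ge \lambda(\delta^{-j}\gamma\delta^j)$.

\begin{lem}
  \label{lem:Midpoint}
  Let $\lambda$ be a finite length function, and assume that $\ell_w \le \lambda + C$, where $w \in W$ and $C \ge 0$.
  \begin{enumerate}
  \item For every $\delta \neq 1$ there exists $w' \in W$ such that $\ell_{w'} \le \lambda^\delta + C$.
  \item If $D \subseteq \Gamma \smallsetminus \{1\}$ is finite and $\lambda^\delta$ is attainable for all $\delta \in D$, then there exists $y \in W$ such that $\ell_y \le \lambda$ on $D$.
  \end{enumerate}
\end{lem}
\begin{proof}
  If $F$ is $\lambda$-compatible, then by \eqref{eq:Midpoint} the family
  \begin{gather*}
    F^\delta = \Bigl\{ \bigl( \delta^i\gamma v, \ t + \lambda(\gamma) + \lambda(\delta)/2 \bigr) : (v,t) \in F, \ \gamma \in \Gamma, \ i \in \{0,1\} \Bigr\}
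  \end{gather*}
  is $\lambda^\delta$-compatible.
  By hypothesis, $F_0 = \{(w,C/2)\}$ is $\lambda$-compatible.

  For the first item, let $w'$ lie in all the balls of $F_0^\delta$.
  For $i,j \in \{0,1\}$ we write $\gamma\delta^j = \delta^i(\delta^{-i}\gamma\delta^j)$ and obtain
  \begin{gather*}
    d(w',\gamma w') \le d(w',\gamma\delta^j w) + d(\delta^j w,w') \le \lambda(\delta^{-i}\gamma\delta^j) + \lambda(\delta) + C.
  \end{gather*}

  For the second item, let $F$ be any $\lambda$-compatible family and let $\delta \in D$.
  Lemma \ref{lem:Upper} provides a point $u$ with $\ell_u \le \lambda^\delta$ which lies in all the balls of $F^\delta$.
  For $(v,t) \in F$ and $i,j \in \{0,1\}$ we then have
  \begin{gather*}
    d(\delta^{-i}u,\gamma v) \le \lambda(\delta)/2 + t + \lambda(\gamma),
    \qquad
    d(\delta^{-i}u,\gamma\delta^{-j}u) \le \lambda^\delta(\delta^i\gamma\delta^{-j}) \le \lambda(\delta) + \lambda(\gamma).
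  \end{gather*}
  Thus $F$ remains $\lambda$-compatible when we add the balls $(u,\lambda(\delta)/2)$ and $(\delta^{-1}u,\lambda(\delta)/2)$.
  Starting from $F_0$, do this for each $\delta \in D$ in turn.
  Any common point $y$ of the resulting balls is as required.
\end{proof}

\begin{prp}
  \label{prp:Attainable}
  Let $\lambda_0 \ge m$ be a finite length function, and assume that $\ell_w \le \lambda_0 + C$ for some $w \in W$ and $C \ge 0$.
  Then $\lambda_0$ is attainable.
\end{prp}
\begin{proof}
  Fix $0 < \theta < 1$ and $\eta > 0$.
  Let $\cL$ consist of the finite length functions $\lambda \ge m$ such that $\lambda \ge \eta$ away from $1$ and $\ell_w \le \theta\lambda + C$ for some $w \in W$.
  It contains $(\lambda_0/\theta) \oplus \eta$.
  As $\theta$ and $\eta$ are arbitrary, it suffices to prove that all members of $\cL$ are attainable.
  By the first item of Lemma \ref{lem:Midpoint}, applied to $\theta\lambda$, the class $\cL$ is closed under $\lambda \mapsto \lambda^\delta$.

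  Write $|\gamma|_\delta = \inf \{ |j| : \gamma = \delta^j \}$, which is infinite outside $\langle\delta\rangle$.
  For $s > 0$, let $\cL_s$ consist of those $\lambda \in \cL$ for which there exists $\delta \neq 1$ such that
  \begin{gather}
    \label{eq:Cyclic}
    \lambda(\gamma) \ge s \wedge \lambda(\delta)|\gamma|_\delta \qquad \text{for all } \gamma \in \Gamma.
  \end{gather}
  For such $\lambda$ and $\delta$, the single inequality $\ell_y(\delta) \le \lambda(\delta)$ implies that $\ell_y \le \lambda$ on the set $\{\lambda < s\}$.
  We have $\cL_\eta = \cL$, and we argue by downward induction on $s \in \{\eta,2\eta,\ldots\}$.
  Let $\lambda \in \cL_s$, with $w$ and $\delta$ as above.

  Assume first that $s \ge 2C/(1-\theta)$.
  The length function $\kappa = \lambda(\delta)|{\cdot}|_\delta$ is attainable, since $\lambda(\delta) \ge m(\delta)$.
  As $\kappa \ge \lambda$, the family $\{(w,C/2)\}$ is $\kappa$-compatible.
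  By Lemma \ref{lem:Upper} there exists $y$ with $\ell_y(\delta) \le \lambda(\delta)$ and $d(y,w) \le C/2$.
  Then $\ell_y \le \theta\lambda + 2C \le \lambda$ on $\{\lambda \ge s\}$, and so $\ell_y \le \lambda$ everywhere.

  Assume now that all members of $\cL_{s+\eta}$ are attainable.
  Since $|\gamma|_\delta \le 1 + |\delta^{-i}\gamma\delta^j|_\delta$ for $i,j \in \{0,1\}$, it follows from \eqref{eq:Cyclic} that $\lambda^\delta \in \cL_{s+\eta}$, with the same $\delta$.
  If $\lambda(\gamma) \ge s$, then $\lambda^\gamma \ge s + \eta$ outside $\{1,\gamma,\gamma^{-1}\}$, so $\lambda^\gamma \in \cL_{s+\eta}$ as well, with $\gamma$ in place of $\delta$.
  By the second item of Lemma \ref{lem:Midpoint}, for every finite $D \subseteq \{\lambda \ge s\}$ there exists $y$ with $\ell_y \le \lambda$ on $D \cup \{\delta\}$, hence also on $\{\lambda < s\}$.
  Thus $\lambda$ is attainable.
\end{proof}

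Lower bounds are witnessed by a single auxiliary point $z$, through the inequality
\begin{gather}
  \label{eq:Witness}
  \ell_y(\gamma) \ge d(y,\gamma z) - d(y,z).
\end{gather}

\begin{lem}
  \label{lem:Lower}
  Let $f$ be a Kat\v{e}tov function on a non-empty countable invariant set $X \subseteq W$.
  Let $c \colon \Gamma \to \bR$ satisfy $c \le M$ and $c(\gamma) \le f(x) + f(\gamma x)$ for all $\gamma \in \Gamma$ and $x \in X$.
  Then some $z \in W$ with $\ell_z \ge c$ realises $f$.
\end{lem}
\begin{proof}
  Fix a finite set $D \subseteq \Gamma$, and say that $z$ \emph{exceeds} $b \colon D \to \bR$ if $\ell_z \ge b$ on $D$.

  We begin with a claim.
  Assume that some $z_0 \in W$ exceeds $b$.
  Let $h$ be a Kat\v{e}tov function on a non-empty countable invariant set $Y$, with $b(\gamma) \le h(x) + h(\gamma x)$ for $\gamma \in D$ and $x \in Y$.
  Then some realisation of $h$ exceeds $b$.

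  Indeed, fix $\eta > 0$ and interpolate linearly from $h_0 = d(z_0,\cdot)$ to $h_n = h$, with $|h_{k+1} - h_k| \le \eta$.
  Each $h_k$ satisfies the hypothesis made on $h$.
  Suppose that $z_k$ realises $h_k$ and exceeds $b - 2\eta$.
  Let $e$ be the envelope of the ball $(z_k,\eta)$ and the balls $(x,h_{k+1}(x))$, which extends $h_{k+1}$ by Lemma \ref{lem:Balls}.
  Then $e(z_k) \le \eta$, and for $\gamma \in D$,
  \begin{gather*}
    e(\gamma z_k) = \Delta \wedge \bigl( \eta + \ell_{z_k}(\gamma) \bigr) \wedge \inf_{x \in Y} \bigl( h_{k+1}(x) + h_k(\gamma^{-1}x) \bigr) \ge b(\gamma) - \eta.
  \end{gather*}
  By \eqref{eq:Witness}, a point $z_{k+1}$ which realises $e$ on $Y \cup \Gamma z_k$ again exceeds $b - 2\eta$.
  The claim follows by induction and saturation.

  Now fix $0 < \eta < 1$, and consider functions $b \colon D \to \eta\bN$ such that $b(\gamma) \le M(\gamma) - \eta$ whenever $b(\gamma) \neq 0$.
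  We show, by induction on $\sum_D b$, that each of them is exceeded by some point.
  If $b$ has at most one non-zero coordinate, this follows from the definition of $M$.
  Otherwise $b = b_1 \vee b_2$, where each $b_i$ is obtained by lowering one non-zero coordinate of $b$ by $\eta$.
  Let $z$ exceed $b_1$, and put $h = \Delta \wedge \bigl( \eta + d(z,\cdot) \bigr)$ on $\Gamma z$.
  Since $b_1 \le \Delta - \eta$, every realisation of $h$ exceeds $b_1$, by \eqref{eq:Witness}.
  On the other hand,
  \begin{gather*}
    h(x) + h(\gamma x) \ge \Delta \wedge \bigl( 2\eta + \ell_z(\gamma) \bigr) \ge b_2(\gamma).
  \end{gather*}
  By the claim, some realisation of $h$ exceeds $b_2$, and therefore $b$.

  Among these functions there is one with $c - 2\eta \le b \le c \vee 0$ on $D$.
  By the claim, it is exceeded by a realisation of $f$.
  We conclude by saturation.
\end{proof}

We can now combine the two kinds of bounds.

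\begin{thm}
  \label{thm:Extension}
  Let $\lambda \ge m$ be a finite length function, and let $c \le M$ be a real-valued function on $\Gamma$ such that $c(\gamma\delta\gamma') \le \lambda(\gamma) + c(\delta) + \lambda(\gamma')$ for all $\gamma,\delta,\gamma'$.
  Let $F$ be a family of balls in $W$ such that
  \begin{gather}
    \label{eq:Consistent}
    c(\gamma) - t - t' \le d(v,\gamma v') \le \lambda(\gamma) + t + t'
  \end{gather}
  for all $(v,t),(v',t') \in F$ and $\gamma \in \Gamma$.
  Then for every countable $X \subseteq W$ there exists $y \in W$ which realises $E_{F,\lambda}$ on $X$ and satisfies $c \le \ell_y \le \lambda$.
\end{thm}
\begin{proof}
  We may assume that $X$ is non-empty and invariant.
  Put $f = E_{F,\lambda}$.
  By Proposition \ref{prp:Attainable}, applied to the centre of any ball of $F$, the function $\lambda$ is attainable.
  For $(v,t),(v',t') \in F$ and $x \in X$,
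  \begin{align*}
    c(\delta)
    & \le \lambda(\gamma') + c(\gamma'^{-1}\delta\gamma) + \lambda(\gamma)
      \le \lambda(\gamma) + \lambda(\gamma') + t + t' + d(\gamma'v',\delta\gamma v)
    \\
    & \le \bigl( t + \lambda(\gamma) + d(\gamma v,x) \bigr) + \bigl( t' + \lambda(\gamma') + d(\gamma'v',\delta x) \bigr).
  \end{align*}
  As $c \le M \le \Delta$, this gives $c(\delta) \le f(x) + f(\delta x)$.
  By Lemma \ref{lem:Lower}, some $z$ with $\ell_z \ge c$ realises $f$ on $X$.
  For any $x \in X$ we have $\ell_z(\gamma) \le f(\gamma x) + f(x) \le \lambda(\gamma) + 2f(x)$, so $\ell_z - \lambda$ is bounded above.
  We remove this excess in steps of a fixed size $\eta > 0$.

  Assume that $z$ realises $f$ on $X$ and that $c - \eta \le \ell_z \le \lambda \oplus (k+1)\eta$, where $k \ge 0$.
  The function $\lambda' = \lambda \oplus k\eta$ is attainable.
  The ball $(z,\eta)$ and the balls $(x,f(x))$, for $x \in X$, form a $\lambda'$-compatible family.
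  Since $|f(\gamma x) - f(x)| \le \lambda'(\gamma)$, its $\lambda'$-envelope is
  \begin{gather*}
    e(w) = \Delta \wedge \inf_{x \in X} \bigl( f(x) + d(x,w) \bigr) \wedge \inf_{\gamma \in \Gamma} \bigl( \eta + \lambda'(\gamma) + d(\gamma z,w) \bigr),
  \end{gather*}
  and $e = f$ on $X$.
  We have $e(z) \le \eta$.
  We also have $e(\delta z) \ge c(\delta)$, because
  \begin{gather*}
    f(x) + f(\delta^{-1}x) \ge c(\delta)
    \qquad \text{and} \qquad
    \eta + \lambda'(\gamma) + \ell_z(\gamma^{-1}\delta) \ge \lambda(\gamma) + c(\gamma^{-1}\delta) \ge c(\delta).
  \end{gather*}
  By Lemma \ref{lem:Upper}, some $z'$ with $\ell_{z'} \le \lambda \oplus k\eta$ realises $e$ on $X \cup \Gamma z$, and $\ell_{z'} \ge c - \eta$ by \eqref{eq:Witness}.

  After finitely many steps we reach a realisation of $f$ whose displacement lies between $c - \eta$ and $\lambda$.
  Saturation finishes the proof.
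\end{proof}

\begin{rmk}
  Already the case $\lambda = c = 0$ has content: a finite group of isometries of $U$ has a global fixed point as soon as each of its elements has one.
  Indeed, if $x \in U$ and $\ell_x \le \varepsilon$, then the theorem applies to the ball $(x,\varepsilon/2)$.
  It yields a fixed point of $W$ in this ball, and hence a point $x' \in U$ with $d(x,x') \le \varepsilon$ and $\ell_{x'} \le \varepsilon/2$.
  Iterating produces a Cauchy sequence, whose limit is fixed.
\end{rmk}

\section{Approximate conjugacy and generic actions}

For $\alpha,\beta \in A(\Gamma,U)$, let
\begin{gather*}
  \partial(\alpha,\beta) =
  \sup_{\gamma \neq 1} \frac{|m_\alpha - m_\beta|(\gamma)}{|\gamma|}
  \ \vee \
  \sup_{\gamma \neq 1} \frac{|M_\alpha - M_\beta|(\gamma)}{|\gamma|}
  \ \vee \
  \limsup_{\gamma \to \infty} \frac{|\ell^\alpha_o - \ell^\beta_o|(\gamma)}{|\gamma|}.
\end{gather*}
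The last term is taken to be $0$ when $\Gamma$ is finite, and it vanishes when $U = \bU_1$.
It is unchanged if either occurrence of $o$ is replaced with another point.
Therefore $\partial$ depends only on the conjugacy classes of $\alpha$ and $\beta$.

\begin{dfn}
  Given $\alpha$ and $\beta$, two finite tuples $a,b \in U^n$, possibly empty, are \emph{$s$-matched} if
  \begin{gather*}
    \bigl| d\bigl(a_i,\alpha(\gamma)a_j\bigr) - d\bigl(b_i,\beta(\gamma)b_j\bigr) \bigr| \le s|\gamma| \qquad \text{for all } i,j < n \text{ and } \gamma \in \Gamma.
  \end{gather*}
\end{dfn}

Taking $\gamma = 1$ shows that $a_i \mapsto b_i$ is then an isometry.

\begin{lem}
  \label{lem:Forth}
  Assume that $\partial(\alpha,\beta) < s < s'$ and that $a,b$ are $s$-matched.
  Then for every $x \in U$ there exists $y \in U$ such that $(a,x)$ and $(b,y)$ are $s'$-matched.
\end{lem}
\begin{proof}
  We let $\Gamma$ act on $x$ and the $a_i$ through $\alpha$, and on all other points, including those of $W$, through $\beta$.
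  Put
  \begin{gather*}
    \lambda = \ell^\alpha_x + s|{\cdot}|, \qquad c = \ell^\alpha_x - s|{\cdot}|.
  \end{gather*}
  Then $\lambda \ge m_\beta$, $c \le M_\beta$ and $c(\gamma\delta\gamma') \le \lambda(\gamma) + c(\delta) + \lambda(\gamma')$.
  Condition \eqref{eq:Consistent} reads
  \begin{gather*}
    \bigl| d(v,\delta v') - \ell^\alpha_x(\delta) \bigr| \le s|\delta| + t + t'.
  \end{gather*}
  If the tuples are empty, it holds for $F = \{(o,C)\}$ with $C$ large, since $\partial(\alpha,\beta) < s$.
  Otherwise we take
  \begin{gather*}
    F = \Bigl\{ \bigl( \gamma b_i, \ d(x,\gamma a_i) + s|\gamma| \bigr) : i < n, \ \gamma \in \Gamma \Bigr\}.
  \end{gather*}
  The condition holds for this family too.
  Indeed, $d(\gamma b_i,\delta\gamma' b_j)$ is within $s(|\gamma| + |\delta| + |\gamma'|)$ of $d(\gamma a_i,\delta\gamma' a_j)$, which is within $d(x,\gamma a_i) + d(x,\gamma' a_j)$ of $d(x,\delta x)$.

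  In either case, Theorem \ref{thm:Extension} provides $z \in W$ with $c \le \ell_z \le \lambda$ which realises $E_{F,\lambda}$ on the orbits of the $b_j$.
  Thus $d(z,\delta b_j) \le d(x,\delta a_j) + s|\delta|$.
  In the other direction, each term of the infimum defining $E_{F,\lambda}(\delta b_j)$ satisfies
  \begin{align*}
    d(x,\gamma a_i) + s|\gamma| + \lambda(\gamma') + d(\gamma'\gamma b_i,\delta b_j)
    & \ge d(x,\gamma'\gamma a_i) + s|\gamma'\gamma| + d(\gamma'\gamma b_i,\delta b_j)
    \\
    & \ge d(x,\gamma'\gamma a_i) + d(\gamma'\gamma a_i,\delta a_j) - s|\delta|,
  \end{align*}
  so $d(z,\delta b_j) \ge d(x,\delta a_j) - s|\delta|$.
  Hence $(a,x)$ and $(b,z)$ satisfy the inequalities for being $s$-matched.
  It remains to replace $z$ with a point of $U$.

  Let $y$ range over the points of $U$ with $d(y,o) \le d(z,o) + 2$.
  Each quantity to be bounded by $s'|\gamma|$ differs from $|\ell^\alpha_o - \ell^\beta_o|(\gamma)$ by at most a constant, independent of $y$ and $\gamma$.
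  The required inequalities therefore hold for all such $y$ when $\gamma$ lies outside some finite symmetric set $D \ni 1$.
  Choose $0 < \eta \le 1$ with $3\eta \le (s'-s)|\gamma|$ for all $\gamma \neq 1$.
  In a sequence representing $z$, choose a term $z' \in U$ for which $d(z',o)$, $d(z',\gamma b_j)$ and $\ell_{z'}(\gamma)$, for $\gamma \in D$, are within $\eta$ of the corresponding values for $z$.
  By Lemma \ref{lem:Balls} there exists $y \in U$ with $d(y,z') \le \eta$ and $d(y,b_j) = d(z,b_j) = d(x,a_j)$ for all $j$.
  This $y$ is as required.
\end{proof}

The distance formula follows by a back-and-forth argument.

\begin{thm}
  \label{thm:Distance}
  For all $\alpha,\beta \in A(\Gamma,U)$ we have $\rho(G \cdot \alpha,\beta) = \partial(\alpha,\beta)$.
  Moreover, if $\partial(\alpha,\beta) \le s < r$ and $a,b$ are $s$-matched, then there exists $g \in G$ such that $ga = b$ and $\rho(g \cdot \alpha,\beta) < r$.
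\end{thm}
\begin{proof}
  If $\rho(\alpha,\beta) \le r$, then $|\ell^\alpha_x - \ell^\beta_x| \le r|{\cdot}|$ for every $x$, so $\partial(\alpha,\beta) \le r$.
  Hence $\partial(\alpha,\beta) \le \rho(G \cdot \alpha,\beta)$.
  The opposite inequality is the second assertion for empty tuples.

  To prove that assertion, choose $s < s_0 < s_1 < \cdots$ with $r' = \sup_k s_k < r$.
  We extend $a$ and $b$ using Lemma \ref{lem:Forth}, exchanging the roles of $\alpha$ and $\beta$ at each step, so that the tuples are $s_k$-matched after $k$ steps.
  We may arrange that both resulting sequences are dense in $U$.
  They then define $g \in G$ with $ga = b$, and by continuity
  \begin{gather*}
    \bigl| d\bigl(x',\alpha(\gamma)x\bigr) - d\bigl(gx',\beta(\gamma)gx\bigr) \bigr| \le r'|\gamma| \qquad \text{for all } x,x' \in U.
  \end{gather*}
  For $x' = \alpha(\gamma)x$ this says that $d\bigl( g\alpha(\gamma)x,\beta(\gamma)gx \bigr) \le r'|\gamma|$, so $\rho(g \cdot \alpha,\beta) \le r'$.
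\end{proof}

We may apply the theorem to each finitely generated subgroup, equipped with a word norm.

\begin{cor}
  \label{cor:Classification}
  Two actions $\alpha,\beta \in A(\Gamma,U)$ are approximately conjugate if and only if $m_\alpha = m_\beta$, $M_\alpha = M_\beta$ and, on every finitely generated subgroup, $\ell^\alpha_o - \ell^\beta_o$ is sublinear in the word norm of that subgroup.
  When $U = \bU_1$, the following are equivalent:
  \begin{enumerate}
  \item The actions $\alpha$ and $\beta$ are approximately conjugate.
  \item For every $\gamma \in \Gamma$, the isometry $\beta(\gamma)$ is a uniform limit of conjugates of $\alpha(\gamma)$.
  \item The conjugacy classes of $\alpha$ and $\beta$ have the same closure for pointwise convergence.
  \item We have $m_\alpha = m_\beta$ and $M_\alpha = M_\beta$.
  \end{enumerate}
\end{cor}
\begin{proof}
  The first assertion, and the equivalence of (1) and (4), follow from Theorem \ref{thm:Distance}.
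  Clearly (1) implies (2) and (3), and (2) implies (4).
  Finally, (3) implies (4) because $\alpha \mapsto m_\alpha(\gamma)$ is upper semi-continuous and $\alpha \mapsto M_\alpha(\gamma)$ is lower semi-continuous.
\end{proof}

On the sphere, the range of the invariants is easy to describe.

\begin{prp}
  Let $m,M \colon \Gamma \to [0,1]$ be invariant under conjugation.
  They are the minimal and maximal displacement functions of an action on $\bU_1$ if and only if $M$ is a length function and
  \begin{gather*}
    m(\gamma^j\delta) \le |j| \, m(\gamma) + M(\delta) \qquad \text{for all } \gamma,\delta \in \Gamma \text{ and } j \in \bZ.
  \end{gather*}
\end{prp}
\begin{proof}
  The condition is necessary since $\ell_x(\gamma^j\delta) \le |j| \ell_x(\gamma) + \ell_x(\delta)$.
  If it holds, then for each $\gamma$ the formula $\lambda_\gamma(\delta) = \inf_j \bigl( |j| m(\gamma) + M(\gamma^{-j}\delta) \bigr)$ defines a length function with $m \le \lambda_\gamma \le M$ and $\lambda_\gamma(\gamma) = m(\gamma)$.
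  Each $\lambda_\gamma$, and $M$ itself, gives a left-invariant pseudo-distance on $\Gamma$, hence a $\Gamma$-space.
  Place these spaces at mutual distance $1$ and apply Lemma \ref{lem:Embedding}.
\end{proof}

The metrically generic actions are those whose invariants are extremal.

\begin{thm}
  \label{thm:Generic}
  Every countable group $\Gamma$ has a metrically generic action on $U$.
  An action $\alpha$ is metrically generic if and only if it satisfies the following two conditions, the second of which is automatic when $U = \bU_1$:
  \begin{enumerate}
  \item For all $\gamma \neq 1$ we have $m_\alpha(\gamma) = 0$ and $M_\alpha(\gamma) = \Delta$.
  \item On every finitely generated subgroup, $\ell^\alpha_o$ is sublinear in the word norm of that subgroup.
  \end{enumerate}
\end{thm}
\begin{proof}
  Let $Z$ be the set of actions satisfying both conditions.
  By Corollary \ref{cor:Classification}, it is either empty or a single approximate conjugacy class, so we only need to show that it is co-meagre.
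  Using the subadditivity of $\ell_o$, we see that $Z$ is the intersection of the open sets
  \begin{gather*}
    \bigl\{ \alpha : m_\alpha(\gamma) < \varepsilon, \ M_\alpha(\gamma) > t, \text{ and } \ell^\alpha_o < \varepsilon n \text{ on } S^n \text{ for some } n \ge 1 \bigr\},
  \end{gather*}
  where $\gamma \neq 1$, the numbers $\varepsilon > 0$ and $0 < t < \Delta$ are rational, and $S \ni 1$ is finite and symmetric.

  Let us check that each of these sets is dense.
  Given an action $\alpha$ and a finite set $A \subseteq U$, choose a finite $K \le \Delta$ with $K > t$ and $K \ge \diam A$.
  Take the disjoint union of $(U,d \wedge K)$ with the action $\alpha$, a fixed point and a copy of $\Gamma$, all remaining distances between distinct points being $K$.
  By Lemma \ref{lem:Embedding}, this $\Gamma$-space embeds into an action $\beta$ on $U$.
  After conjugating $\beta$, we may assume that the embedding is the identity on $A$.
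  Then $\beta(\delta)a = \alpha(\delta)a$ whenever $a$ and $\alpha(\delta)a$ both belong to $A$.
  Moreover $M_\beta(\gamma) = K$, and $\beta$ has a fixed point, hence bounded orbits.
\end{proof}

\begin{exm}
  The growth condition cannot be omitted when $U = \bU$.
  Let $\Gamma$ be an infinite, finitely generated torsion group.
  Let it act on the affine span of the left translates of its word norm, equipped with the supremum distance.
  Each $\gamma \neq 1$ acts as a non-trivial affine isometry with a fixed point, so $m(\gamma) = 0$ and $M(\gamma) = \infty$.
  However, $\gamma$ moves the point $|{\cdot}|$ by exactly $|\gamma|$.
  Lemma \ref{lem:Embedding} gives an action on $\bU$ which satisfies the first condition of Theorem \ref{thm:Generic} and not the second.
\end{exm}

\section{Adequacy of spaces of actions}

We come to the question asked in \cite{Effros}.
On the sphere, only finitely many elements of $\Gamma$ matter at any given precision, and adequacy follows from the distance formula.

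\begin{thm}
  \label{thm:Adequate}
  For every countable group $\Gamma$ and every proper norm on it, the topometric space $A(\Gamma,\bU_1)$ is adequate.
\end{thm}
\begin{proof}
  Let $O$ be open, $\beta \in O$ and $\rho(\alpha,\beta) < s < r$.
  We must find a neighbourhood of $\alpha$ contained in $(O)_{\rho<r}$.
  Choose a finite set $A \subseteq \bU_1$ such that $O$ contains every action $\beta'$ for which $\beta'(\gamma)a = \beta(\gamma)a$ whenever $a$ and $\beta(\gamma)a$ both belong to $A$.
  Consider the actions $\alpha'$ such that, for all $\gamma \in \Gamma$ and $a,a' \in A$,
  \begin{gather*}
    m_{\alpha'}(\gamma) \le m_\beta(\gamma) + s|\gamma|,
    \qquad
    M_{\alpha'}(\gamma) \ge M_\beta(\gamma) - s|\gamma|,
    \\
    \bigl| d\bigl(a,\alpha'(\gamma)a'\bigr) - d\bigl(a,\beta(\gamma)a'\bigr) \bigr| \le s|\gamma|.
  \end{gather*}
  These inequalities are automatic if $\gamma = 1$ or $s|\gamma| \ge 1$.
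  For the finitely many remaining $\gamma$, they are strict when $\alpha' = \alpha$.
  By semi-continuity, they hold on a neighbourhood of $\alpha$.

  Given such an $\alpha'$, place the $\Gamma$-spaces $(\bU_1,\beta)$ and $(\bU_1,\alpha')$ at mutual distance $1$.
  By Lemma \ref{lem:Embedding}, their union embeds into an action $\beta'$ on $\bU_1$ with
  \begin{gather*}
    m_{\beta'} = m_\beta \wedge m_{\alpha'}, \qquad M_{\beta'} = M_\beta \vee M_{\alpha'}.
  \end{gather*}
  Thus $\partial(\beta',\alpha') \le s$.
  For the pair $(\beta',\alpha')$, the copy of $A$ in the first summand is $s$-matched with $A$.
  By Theorem \ref{thm:Distance}, some $g \in G$ sends this copy back to $A$, point by point, and satisfies $\rho(g \cdot \beta',\alpha') < r$.
  Then $g \cdot \beta' \in O$, so $\alpha' \in (O)_{\rho<r}$.
\end{proof}

On the unbounded space, the large-scale geometry of $\Gamma$ can get in the way.

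\begin{thm}
  \label{thm:Heisenberg}
  Let $\Gamma$ be the integer Heisenberg group, equipped with any word norm.
  Then $A(\Gamma,\bU)$ is not adequate.
\end{thm}
\begin{proof}
  Let $a,b$ be the standard generators and $z = [a,b]$, so that $[a^p,b^q] = z^{pq}$.
  We use the word norm associated with $a,b$, and fix an integer $K \ge 1$.
  We shall find an open set $O$ and an action $\alpha$ with $\rho(\alpha,O) \le 1$, such that $\alpha$ is a limit of actions at distance at least $(\sqrt{K} - 6)/4$ from $O$.
  This suffices, since $K$ is arbitrary and a change of generators alters $\rho$ by a bounded factor.

  Let $\bZ^2$ act on $(\bR^2,\|{\cdot}\|_\infty)$ by the translations $(1,0)$ and $(0,K)$.
  By Lemma \ref{lem:Embedding}, we may view this plane as a subset of $\bU$, with origin $o$, and extend the translations to commuting isometries $\alpha(a)$ and $\alpha(b)$ with $M_\alpha(a) = 1$.
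  This defines $\alpha \in A(\Gamma,\bU)$.
  The action given by $a \mapsto 1$ and $b \mapsto \alpha(b)$ is at distance $1$ from $\alpha$, and belongs to
  \begin{gather*}
    O = \bigl\{ \beta : \ell^\beta_o(a) < 1/K \text{ and } \ell^\beta_o(b) < 2K \bigr\}.
  \end{gather*}
  Put $z_k = z^{K^2k^2} = [a^{Kk},b^{Kk}] = [a^{K^2k},b^k]$.
  Then
  \begin{gather}
    \label{eq:Commutator}
    |z_k| \le 4Kk, \qquad \text{and} \qquad m_\beta(z_k) \le 6Kk \text{ for all } \beta \in O.
  \end{gather}

  Let $H = \bR^2 \times \bR$ be the real Heisenberg group, with $(v,t)(v',t') = \bigl( v + v', t + t' + \tfrac12\det(v,v') \bigr)$.
  We embed $\Gamma$ in $H$ by $a = ((1,0),0)$ and $b = ((0,K),0)$, so that $z = (0,K)$.
  Define
  \begin{gather*}
    \psi_n(v,t) = \|v\|_\infty \vee \bigl( \sqrt{|t| + n^2} - n \bigr).
  \end{gather*}
  We have $\psi_n(v,t) \le R$ if and only if $\|v\|_\infty \le R$ and $|t| \le R^2 + 2nR$.
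  Since $\tfrac12|\det(v,v')| \le \|v\|_\infty\|v'\|_\infty$, it follows that $\psi_n$ is a length function on $H$.

  The map $p \colon \bU \to \bR^2$ with coordinates $p_i(u) = \inf_{v \in \bR^2} \bigl( v_i + d(v,u) \bigr)$ is $1$-Lipschitz and equivariant.
  Hence $\Gamma$ acts diagonally and isometrically on
  \begin{gather*}
    Y_n = \bigl\{ (u,h) \in \bU \times H : h \in \{p(u)\} \times \bR \bigr\},
    \qquad
    d_n\bigl( (u,h),(u',h') \bigr) = d(u,u') \vee \psi_n(h^{-1}h').
  \end{gather*}
  Lemma \ref{lem:Embedding} embeds $Y_n$ into an action $\alpha_n$ on $\bU$ with
  \begin{gather*}
    m_{\alpha_n}(z_k) \ge \psi_n(0,K^3k^2) \ge K^{3/2}k - n.
  \end{gather*}
  Comparing with \eqref{eq:Commutator} and letting $k \to \infty$, we see that every conjugate of $\alpha_n$ is at distance at least $(\sqrt{K} - 6)/4$ from $O$.

  Finally, for $u \in \bU$ let $\tilde u = \bigl( u,(p(u),0) \bigr) \in Y_n$.
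  For each fixed $t$ we have $\psi_n(0,t) \to 0$ as $n \to \infty$.
  Therefore $u \mapsto \tilde u$ is isometric on any given finite set for large $n$, and $d_n\bigl( \gamma\tilde u,\widetilde{\alpha(\gamma)u} \bigr) \to 0$ for all $\gamma$ and $u$.
  By the homogeneity of $\bU$, every neighbourhood of $\alpha$ contains a conjugate of some $\alpha_n$.
\end{proof}

Thus metrically generic actions on $\bU$ exist even when the criteria of \cite{Effros} do not apply.
Our arguments do not address the adequacy of spaces of actions on the measure algebra or on Hilbert space.
For $\bU$ itself, adequacy holds when $\Gamma$ is freely generated by the chosen generators \cite{Effros}, whereas the counterexample above relies on the distortion of the centre.

\begin{qst}
  For which finitely generated groups $\Gamma$ is $A(\Gamma,\bU)$ adequate?
  Is this the case for all hyperbolic groups?
\end{qst}

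\begin{thebibliography}{BYBM13}

\bibitem[BYBM13]{BBM}
  I.~Ben Yaacov, A.~Berenstein and J.~Melleray, \emph{Polish topometric groups}, Trans. Amer. Math. Soc. \textbf{365} (2013), 3877--3897.

\bibitem[BYM15]{Grey}
  I.~Ben Yaacov and J.~Melleray, \emph{Grey subsets of Polish spaces}, J. Symb. Log. \textbf{80} (2015), 1379--1397.

\bibitem[BYM22]{Effros}
  I.~Ben Yaacov and J.~Melleray, \emph{A topometric Effros theorem}, arXiv preprint, 2022.

\bibitem[BHI22]{BHI}
  A.~Berenstein, C.~W. Henson and T.~Ibarluc\'ia, \emph{Existentially closed measure-preserving actions of free groups}, arXiv:2203.10178.

\bibitem[DM17]{DM}
  M.~Doucha and M.~Malicki, \emph{Generic representations of countable groups}, arXiv:1710.08170.

\bibitem[Kat88]{Kat}
  M.~Kat\v{e}tov, \emph{On universal metric spaces}, General topology and its relations to modern analysis and algebra VI (Prague, 1986), Heldermann, Berlin, 1988, 323--330.

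\bibitem[Mel07]{Mel}
  J.~Melleray, \emph{On the geometry of Urysohn's universal metric space}, Topology Appl. \textbf{154} (2007), 384--403.

\bibitem[TZ13a]{TZ1}
  K.~Tent and M.~Ziegler, \emph{On the isometry group of the Urysohn space}, J. Lond. Math. Soc. \textbf{87} (2013), 289--303.

\bibitem[TZ13b]{TZ2}
  K.~Tent and M.~Ziegler, \emph{The isometry group of the bounded Urysohn space is simple}, Bull. Lond. Math. Soc. \textbf{45} (2013), 1026--1030.

\bibitem[Usp90]{Usp}
  V.~V. Uspenskij, \emph{On the group of isometries of the Urysohn universal metric space}, Comment. Math. Univ. Carolin. \textbf{31} (1990), 181--182.

\bibitem[Voi76]{Voi}
  D.~Voiculescu, \emph{A non-commutative Weyl--von Neumann theorem}, Rev. Roumaine Math. Pures Appl. \textbf{21} (1976), 97--113.

\end{thebibliography}

\end{document}
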